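\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparison across rough interfaces]{Comparison across $C^1$ and Lipschitz interfaces between first and second-order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscosity solutions of an eikonal type equation and a uniformly elliptic equation posed on opposite sides of an interface. The comparison principle was known for flat interfaces. We prove it for $C^1$ interfaces without any convexity, and for Lipschitz interfaces when both operators are quasi-convex. Variable coefficients are allowed in both cases. We also show that comparison can fail across a Lipschitz interface for a non-convex Hamiltonian, and that uniqueness can fail for the eikonal/Poisson problem when the regions are arbitrary open sets.
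\end{abstract}

\subjclass{35D40, 35B51, 35F21, 49L25}
\keywords{Transmission problems, viscosity solutions, comparison principle, Lipschitz interfaces}

\maketitle

\section{Introduction}

Let a bounded open set $\W\subseteq\R^n$ be divided into two open regions $\W_\pm$ and an interface $\G=\partial\W_\pm\cap\W$. A particle performs a Brownian motion while it is in $\W_+$, and can be steered at unit speed elsewhere. Its least expected exit time from $\W$ formally solves
\begin{equation}\label{eq:model}
\begin{cases}
|Du|-1=0 &\text{in }\W_-,\\
-\frac12\Delta u-1=0 &\text{in }\W_+,\\
\text{one of these two equations} &\text{on }\G,
\end{cases}
\end{equation}
with $u=0$ on $\partial\W$. More generally, one can place a first-order operator $H_-$ in $\W_-$ and a uniformly elliptic operator $H_+$ in $\W_+$.

Chang-Lara \cite{CL} constructed solutions when the regions are Lipschitz. He proved a comparison principle when $\G$ lies in a hyperplane, $H_-$ is locally Lipschitz and quasi-convex, and $H_+=F(D^2u,Du,u)+f(u,x)$. It applies to sub and super-solutions that are continuous in $\overline\W$ and Lipschitz in $\W_-$. He left open the cases of curved interfaces and of diffusions depending on the position, and asked whether the solution of \eqref{eq:model} is well defined for a general $\W_+$. We address these three questions.

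\subsection{Main results}

In Theorem \ref{thm:comp} the operator $H_-$ is only continuous, the second-order coefficients of $H_+$ may depend on $x$, and the sub and super-solutions are only semicontinuous. As in \cite{CL}, their equations are separated by a gap, which can be removed under the usual conditions (Corollary \ref{cor:comp}). Provided that $H_+$ satisfies comparison inside its own region, we obtain the comparison principle in two situations:
\begin{enumerate}
\item $\G$ is $C^1$, with no convexity assumption on either operator.
\item $\G$ is locally a Lipschitz graph, with arbitrary constant, and $H_-$, $H_+$ are quasi-convex in the gradient and the Hessian respectively.
\end{enumerate}
The first case contains the comparison theorem of \cite{CL}. The second covers Bellman operators, and shows that the Dirichlet problem for \eqref{eq:model} has at most one solution for every such interface.

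The statement one would like to have is comparison for all operators and all interfaces. It is false in both respects:
\begin{enumerate}
\item[(3)] For $n\geq4$ there are a Lipschitz graph $\G$ and a coercive $H_-=H_-(Du)$ for which comparison fails with $H_+=-\Delta$ (Theorem \ref{thm:ex1}). Thus $C^1$ cannot be weakened to Lipschitz in (1), and the quasi-convexity of $H_-$ cannot be dropped in (2).
\item[(4)] There is an open subset $\W_+$ of a disc for which \eqref{eq:model} has infinitely many Lipschitz solutions vanishing on $\partial\W$ (Theorem \ref{thm:ex2}).
\end{enumerate}

\subsection{Related work}

Problem \eqref{eq:model} is connected with the game studied by Chang-Lara and Pimentel \cite{CP}, in which one player selects $\W_+$. The closest work to ours is \cite{CL}. From it we take the principle that the first-order equation prevails on $\G$, the use of tangential convolutions and elliptic replacements, and the one-dimensional mechanism behind uniqueness.

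For first-order equations on both sides of an interface, see Barles, Briani, and Chasseigne \cite{BBC}, Imbert and Monneau \cite{IM}, and the monograph \cite{BC}. Lions and Souganidis \cite{LS} treated non-convex junction problems by blowing up to one dimension. Forcadel, Imbert, and Monneau \cite{FIM} combined blow-ups with a doubling of variables and reached first-order boundary value problems in $C^1$ domains. Barles and Chasseigne \cite{BC2} adapted that method to Ventcell conditions. Section \ref{sec:flat} follows this line of ideas. With uniformly elliptic operators on both sides, Erneta \cite{Er} recently proved well-posedness for oblique transmission conditions on flat interfaces.

The preprint \cite{Oh} states a comparison principle for arbitrarily discontinuous operators that are strictly increasing in $u$ and grow polynomially in $Du$. We do not use it. The example of Theorem \ref{thm:ex1} has a gap, so it survives the addition of a small zeroth-order term and rules out a statement of that generality.

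\subsection{Main ideas}

Suppose that a super-solution $v$ touches a sub-solution $u$ at a point of $\G$. All that we retain about $H_-$ is that the gradients of $u$ lie in a compact set $K$, while those of $v$ avoid an open set $O\supseteq K$. Neither function needs to be Lipschitz in $\W_+$. Nevertheless, we show that at a contact point they admit a blow-up with the Lipschitz scaling, with universal bounds. This freezes the coefficients and flattens a $C^1$ interface.

A Lipschitz interface may look rough at every scale, so in that case we simplify $K$ instead. Replacing $u$ by $(1-s)u+s\psi$, with $\psi$ smooth, and blowing up at the new contact point, turns $K$ into $(1-s)K+sp$, where $p$ is a gradient of $\psi$. We cannot force $p$ into $K$, but we can force it, up to a small error, into any prescribed half-space containing $K$. As in Blackwell's approachability theorem \cite{Bl}, control of one half-space at a time is enough. It lets us shrink $K$ to a point without leaving $O$, and for a point contact is impossible.

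\subsection{Further questions}

We do not know whether the quasi-convexity of $H_+$ is needed in (2), or whether the failure in (3) can occur in dimensions two and three. We also do not treat interfaces that are bi-Lipschitz images of a hyperplane without being graphs.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects definitions and classical tools. Section \ref{sec:strong} identifies the equation on $\G$. The comparison principle is proved in Section \ref{sec:comp}, and the counterexamples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $x=(x',x_n)$, $Q_r=B_r^{n-1}\times(-r,r)$, $t_\pm=\max(\pm t,0)$, and
\[
E:=\W_-\cup\G .
\]
The interface is \emph{Lipschitz} if near each of its points, in suitable affine coordinates centered at that point,
\begin{equation}\label{eq:graph}
\W_\pm=\{\pm(x_n-g(x'))>0\},\qquad g(0)=0,\qquad \operatorname{Lip}g\leq 1/2 .
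\end{equation}
The value $1/2$ is no restriction, since we may rescale $x_n$. If $g$ is differentiable at $0$ we say that $\G$ has a tangent plane there, and we choose the coordinates so that $Dg(0)=0$.

The Pucci operators $\cM^+_{\lambda,\Lambda}(M)$ and $\cM^-_{\lambda,\Lambda}(M)$ are the supremum and infimum of $-\tr(AM)$ over $\lambda I\leq A\leq\Lambda I$. An operator is \emph{uniformly elliptic} if
\[
H(M,p,z,x)-H(N,q,w,x)\leq \cM^+_{\lambda,\Lambda}(M-N)+\Lambda|p-q|+\Lambda(z-w)_+ .
\]
Affine changes of variables only alter the constants. Once the coordinates are fixed we abbreviate $\cM^\pm=\cM^\pm_{\lambda/2,2\Lambda}$. For matrices, $|M|$ is the operator norm. A function is \emph{quasi-convex} if its sub-level sets are convex.

\subsection{Viscosity solutions}

Sub-solutions are upper semicontinuous with values in $[-\infty,\infty)$, and super-solutions are lower semicontinuous with values in $(-\infty,\infty]$. They are tested with $C^2$ functions at the points where they are finite. We denote by $D^+u(A)$ the set of gradients, at the contact point, of test functions touching $u$ from above at some point of $A$. Contact always refers to a full neighborhood in $\R^n$. The set $D^-v(A)$ is defined with contact from below.

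A \emph{sub-solution for $(H_-,H_+)$} satisfies, in the viscosity sense,
\[
H_-u\leq0\text{ in }\W_-,\qquad H_+u\leq0\text{ in }\W_+,\qquad \min(H_-u,H_+u)\leq0\text{ on }\G .
\]
For a \emph{super-solution} the inequalities are reversed and the minimum becomes a maximum. A \emph{solution} is a continuous function with both properties.

\subsection{Classical tools}

We use the following standard facts.

\smallskip
\textbf{(T1)} Let $K$ be compact. If $D^+u\subseteq K\subseteq\overline{B_\ell}$ in a convex open set, then either $u\equiv-\infty$, or $u$ is $\ell$-Lipschitz with $Du\in K$ almost everywhere. If moreover $D^-v$ avoids an open set $O\supseteq K$, then $u-v$ has no finite local maximum, by doubling the variables \cite{CIL}.

\smallskip
\textbf{(T2)} Let $F=F(M)$ be uniformly elliptic with $F(0)=0$, and let $c\geq0$. If $F(D^2u)\leq-c$ and $F(D^2v)\geq0$, then $\cM^-(D^2(u-v))\leq-c$, so $u-v$ satisfies the maximum principle. Solutions of $F(D^2u)=0$ in $B_{2r}$ satisfy $|Du|\leq Cr^{-1}\sup|u|$ in $B_r$ \cite{CC,CIL}. The Dirichlet problem with continuous data is solvable in bounded Lipschitz domains \cite{CKLS}.

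\smallskip
\textbf{(T3)} Write $\|w\|_{\gamma,B}=(|B|^{-1}\int_Bw^\gamma)^{1/\gamma}$. Let $w\geq0$ in $B_{2r}$, with $r\leq1$, and let $f\geq0$ be a constant. The weak Harnack inequality and the local maximum principle state that
\begin{align*}
\cM^+(D^2w)+|Dw|+f\geq0&\quad\Rightarrow\quad \|w\|_{\gamma_0,B_r}\leq C\big(\inf\nolimits_{B_r}w+fr^2\big),\\
\cM^-(D^2w)-|Dw|-f\leq0&\quad\Rightarrow\quad \sup\nolimits_{B_r}w\leq C_\gamma\big(\|w\|_{\gamma,B_{2r}}+fr^2\big),
\end{align*}
for some $\gamma_0>0$ and every $\gamma>0$. See \cite[Theorem 4.8]{CC} and \cite{KS1,KS2}. The semicontinuous versions follow by inf and sup-convolution.

\smallskip
We also need a barrier. If $\phi$ is smooth and $D\phi\neq0$ on a compact set $Z$, then the identity $D^2\phi_+^m=m\phi_+^{m-2}((m-1)D\phi\otimes D\phi+\phi D^2\phi)$ gives
\begin{equation}\label{eq:power}
\cM^+(D^2\phi_+^m)\leq-\phi_+^{m-2}\quad\text{on $Z$, for all large $m$.}
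\end{equation}
We fix $\beta:=(\frac14-|x+\frac14e_n|^2)_+^m$ with $m$ large. Then $0\leq\beta\leq1$, $\beta(0)>0$, $\beta=0$ outside $B_{3/4}$, and
\begin{equation}\label{eq:beta}
\cM^+(D^2\beta)\leq-\beta\quad\text{in }\{x_n\geq-|x'|/2\}.
\end{equation}
Under \eqref{eq:graph} this cone contains $\overline{\W_+}$. In the cone, $D\beta\neq0$ wherever $\beta>0$.

\section{Strong equation}\label{sec:strong}

The following theorem was proved in \cite{CL} for $C^2$ interfaces and continuous functions.

\begin{theorem}\label{thm:strong}
Let $\G$ be Lipschitz. Let $H_\pm$ be continuous up to $\G$, with $H_-$ of first order and $H_+$ uniformly elliptic. Then every sub-solution satisfies $H_-u\leq0$ on $\G$, and every super-solution satisfies $H_-v\geq0$ on $\G$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ touches $u$ from above at $0\in\G$ and $H_-\varphi(0)>0$. Let $\varphi_r=\varphi-r^{3/2}\beta(x/r)$, and let $x_r$ maximize $u-\varphi_r$ over $\overline{B_r}$. Comparing with the origin gives $\beta(x_r/r)\geq\beta(0)$, so $x_r\in B_r$. It also gives $u(x_r)\to u(0)$ as $r\to0$.

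Since $D\varphi_r(x_r)\to D\varphi(0)$, the inequality for $H_-$ cannot hold at $x_r$ for small $r$. Hence $x_r\in\overline{\W_+}$ and the inequality for $H_+$ holds. But \eqref{eq:beta} gives
\[
H_+(D^2\varphi_r(x_r),D\varphi_r(x_r),u(x_r),x_r)\geq r^{-1/2}\beta(0)-C>0 .
\]
The argument for super-solutions is symmetric.
\end{proof}

\section{Comparison principle}\label{sec:comp}

These are the hypotheses on the operators.
\begin{itemize}
\item[$(H_-)$] $H_-\in C(\R^n\times\R\times E)$ is non-decreasing in $z$, and the sets $\{H_-(\cdot,z,x)\leq0\}$ are bounded, locally uniformly in $(z,x)$.
\item[$(H_+)$] $H_+$ is continuous up to $\G$ and uniformly elliptic, and for each $x_0\in\G$,
\[
\lim_{x\to x_0}\ \sup_M\frac{|H_+(M,0,0,x)-H_+(M,0,0,x_0)|}{1+|M|}=0 .
\]
\item[(Int)] If $u,v$ are bounded and $H_+u+\eta\leq0\leq H_+v$ in $\W_+$ for some $\eta>0$, then $u-v$ does not attain a positive maximum in $\W_+$.
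\end{itemize}
Hypothesis (Int) is the comparison principle for $H_+$ alone and plays no role at the interface. It holds for the operators $F(M,p,z)+f(z,x)$ of \cite{CL}. It also holds under the structure condition (3.14) of \cite{CIL}, hence for uniformly elliptic linear, Bellman, and Isaacs operators with Lipschitz coefficients.

\begin{theorem}\label{thm:comp}
Let $\W$ be bounded, let $\G$ be Lipschitz, and assume $(H_-)$, $(H_+)$, and \textup{(Int)}. Suppose that at each $x_0\in\G$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $\G$ has a tangent plane at $x_0$.
\item[(b)] $H_+(\cdot,0,0,x_0)$ is quasi-convex, and so is $H_-(\cdot,z,x_0)$ for every $z$.
\end{enumerate}
Let $u$ and $-v$ be bounded and upper semicontinuous in $\overline\W$. Assume that $u$ is a sub-solution for $(H_-+\eta,H_++\eta)$ with $\eta>0$, and that $v$ is a super-solution for $(H_-,H_+)$. Then
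\[
u\leq v\text{ on }\partial\W\qquad\Rightarrow\qquad u\leq v\text{ in }\W .
\]
\end{theorem}

The gap is removed under the same conditions as in \cite{CL}.

\begin{corollary}\label{cor:comp}
Theorem \ref{thm:comp} holds with $\eta=0$ in each of the following cases:
\begin{enumerate}
\item $H_\pm-cz$ are non-decreasing in $z$, for some $c>0$.
\item $H_\pm-c\,e\cdot p$ are non-decreasing as $p$ moves in the direction of a unit vector $e$, for some $c>0$.
\item $H_\pm$ are convex in $(M,p)$ and independent of $z$, and there is a sub-solution $\bar u\in C^2(\overline\W)$ for $(H_-+c,H_++c)$, for some $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $C$ large and $t\in(0,1)$, replace $u$ by $u-t$, by $u-t(e\cdot x+C)$, or by $(1-t)u+t\bar u-Ct$, respectively. This creates a gap $ct$, where in the last case we use Theorem \ref{thm:strong}. Apply Theorem \ref{thm:comp} and let $t\to0$.
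\end{proof}

The third case applies to \eqref{eq:model} with $\bar u=0$. It is shown in \cite[Section 2]{CL} that \eqref{eq:model} has a solution in $C(\overline\W)$ vanishing on $\partial\W$ when $\W_\pm$ are bounded Lipschitz domains. That solution is therefore unique.

\subsection{Contact pairs}

We fix $n,\lambda,\Lambda$, and take $0\leq\e\leq\min(1,\lambda/2)$.

\begin{definition}
Let $K\subseteq\R^n$ be compact and let $O\subseteq\R^n$ be open, possibly empty. A \emph{$(K,O,\e)$-pair} in $Q_r$ consists of a graph as in \eqref{eq:graph}, a uniformly elliptic $F=F(M)$ with $F(0)=0$, and upper semicontinuous functions $u,-v:Q_r\to[-\infty,\infty)$ such that
\begin{gather*}
u\leq v,\qquad u(0)=v(0)=0,\qquad D^+u(E)\subseteq K,\qquad D^-v(E)\cap O=\emptyset,\\
F(D^2u)\leq\e(1+|Du|+|D^2u|),\qquad F(D^2v)\geq-\e(1+|Dv|+|D^2v|)\qquad\text{in }\W_+ .
\end{gather*}
When $\e=0$ we call it an \emph{exact $(K,O)$-pair}.
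\end{definition}

For $r\leq1$ the rescalings $u(rx)/r$ and $v(rx)/r$ form a pair with the same $K,O,\e$, and with data $g(rx')/r$ and $rF(M/r)$. We may therefore enlarge the cylinder whenever convenient. Every pair satisfies $\cM^-(D^2u)\leq1+|Du|$ and $\cM^+(D^2v)\geq-1-|Dv|$ in $\W_+$.

\begin{lemma}\label{lem:lip}
Let $u$ satisfy the conditions in the definition that do not involve $v$, with $K\subseteq\overline{B_\ell}$. Then $u$ is $C\ell$-Lipschitz on $E\cap Q_r$, with $C=C(n)$.
\end{lemma}

\begin{proof}
By (T1), on $\W_-\cap Q_r$ the function $u$ is either $C\ell$-Lipschitz or identically $-\infty$. Since $u(0)=0$, it suffices to show that at each $x_0\in\G$ the value $u(x_0)$ does not exceed the limit from $\W_-$.

If it does, then $u<u(x_0)-\sigma$ in $\W_-$ near $x_0$, for some $\sigma>0$. Let $\beta_\rho=\beta((x-x_0)/\rho)$, and let $x_\rho$ maximize $u+\sigma\beta_\rho$ over $\overline{B_\rho(x_0)}$. For small $\rho$ we have $x_\rho\notin\W_-$ and, by semicontinuity, $\beta_\rho(x_\rho)\geq\beta(0)/2$. The test function $-\sigma\beta_\rho$ has gradient of order $1/\rho$ at $x_\rho$, so $x_\rho\in\W_+$. There \eqref{eq:beta} gives $\sigma\beta(0)/(2\rho^2)\leq1+C/\rho$, which is false for small $\rho$.
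\end{proof}

\begin{lemma}\label{lem:repl}
In an exact pair, after restricting to a smaller cylinder, we may replace $u$ by a continuous function that solves $F(D^2u)=0$ in $\W_+$.
\end{lemma}

\begin{proof}
Let $\overline Q$ be a smaller closed cylinder. The function equal to $v$ in $\W_+$ and to $u$ in $E$ is lower semicontinuous, by Lemma \ref{lem:lip}. Hahn's insertion theorem gives $\phi\in C(\overline Q)$ between $u$ and this function. Solve $F(D^2\bar u)=0$ in $\W_+\cap Q$ with data $\phi$, and put $\bar u=u$ in $E$. By (T2), $u\leq\bar u\leq v$. A test function touching $\bar u$ from above at a point of $E$ also touches $u$.
\end{proof}

\subsection{Regularity estimates and blow-ups}

We write $\limsup^*$ and $\liminf_*$ for the half-relaxed limits \cite[Section 6]{CIL}.

\begin{lemma}\label{lem:compact}
Let $(u_k,v_k)$ be $(K_k,O,\e_k)$-pairs in $Q_1$, with $\e_k\to0$, $K_k\subseteq K+B_{o(1)}$ for a compact set $K$, and $v_k\geq-C_0$. Along a subsequence the data $g_k,F_k$ converge locally uniformly, and $u=\limsup^*u_k$, $v=\liminf_*v_k$ satisfy one of the following:
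\begin{enumerate}
\item[(i)] $(u,v)$ is an exact $(K,O)$-pair.
\item[(ii)] $v=+\infty$ in $\W_+$, and $v\geq w$ in $E$ for a Lipschitz function $w$ with $w(0)=0$ and $D^+w(\W_-)\subseteq K$.
\end{enumerate}
If $K\subseteq O$, then \textup{(i)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lip}, the restrictions of $u_k$ to $E_k=\{x_n\leq g_k(x')\}$ have equi-Lipschitz extensions $w_k$. We may assume that $w_k\to w$, $g_k\to g$, and $F_k\to F$. By stability, $D^+w(\W_-)\subseteq K$. The constants below are independent of $k$, and locally uniform in $Q_1$.

\textbf{1.} Let $x\in E_k$ and $\omega(r)=\sup_{B_r(x)}(w_k(x)-v_k)_+$. The function $\min(v_k,w_k(x)-Cr)$ is constant on $E_k\cap B_{2r}(x)$, so it satisfies the Pucci inequality of $v_k$ in all of $B_{2r}(x)$. As $E_k$ fills a fixed fraction of $B_r(x)$, the weak Harnack inequality gives $\omega(r)\leq\theta\omega(2r)+Cr$ with $\theta<1$. Thus, for some $\alpha>0$,
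\begin{equation}\label{eq:holder}
v_k(y)\geq w_k(x)-C|x-y|^\alpha\qquad(x\in E_k).
\end{equation}
In particular $v\geq w$ in $E$ and $v(0)=0$.

The usual stability argument shows that $v$ is a super-solution for $(H_-,F)$, where $H_-(p)=-\min(1,\dist(p,\R^n\setminus O))$. Theorem \ref{thm:strong} then gives $D^-v(E)\cap O=\emptyset$. If $v=+\infty$ in $\W_+$, we have (ii).

\textbf{2.} Otherwise we pass to a further subsequence along which $v_k(x_k)\leq C$, with $x_k$ converging to a point of $\W_+$. Step 1 still applies. A ball of $\W_{+,k}$ whose radius is comparable to its distance $d$ to the interface can be joined to $x_k$ by a chain of $C(1+|\log d|)$ balls. Applying the weak Harnack inequality along the chain, we get $\|v_k+C_0\|_{\gamma,B}\leq Cd^{-N}$ on that ball, for some $N$ and all $\gamma\leq\gamma_0$.

Take $\gamma N<1$ and sum over a Whitney covering. With $c=\sup_k\sup w_k$, the functions $(u_k-c)_+\leq v_k+C_0$ are then locally bounded in $L^\gamma(Q_1)$. They vanish on $E_k$, so they satisfy the Pucci inequality of $u_k$ in all of $Q_1$. By the local maximum principle, the $u_k$ are locally uniformly bounded above.

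Step 1 can now be repeated for $u_k$. It shows that $u=w$ in $E$, that $D^+u(E)\subseteq K$, and that $F(D^2u)\leq0$ in $\W_+$.

\textbf{3.} To obtain (i) it remains to check that $u\leq v$ in $\W_+$. For small balls around a point of $\W_+$, put $\omega(r)=(\sup_{B_r}u_k-\inf_{B_r}v_k)_+$. Let $\mu$ be the average of $\sup_{B_{2r}}u_k$ and $\inf_{B_{2r}}v_k$, assuming $\omega(2r)>0$. Since $u_k\leq v_k$, one of the sets $\{u_k\leq\mu\}$ and $\{v_k\geq\mu\}$ fills half of $B_r$. The weak Harnack inequality gives $\omega(r)\leq\theta\omega(2r)+Cr^2$. Hence $\omega(r)\leq Cr^\alpha$, and $u\leq v$.

\textbf{4.} Suppose that $K\subseteq O$ and (ii) holds. We use Soner's argument for state constraints \cite{So}. Maximize
\[
w(x)-v(y)-|\zeta|^2-|y|^2,\qquad \zeta:=\frac{x-y}{\sigma}+e_n,
\]
over $x,y\in E\cap\overline{Q_{1/2}}$. The value at $(-\sigma e_n,0)$ is at least $-C\sigma$, while $w(x)-v(y)\leq C\sigma(1+|\zeta|)$. At a maximum point we therefore have $|\zeta|^2+|y|^2\leq C\sigma$.

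For small $\sigma$ this forces $x\in\W_-$, so $2\zeta/\sigma\in K$. Since $v=+\infty$ in $\W_+$, the constraint $y\in E$ can be ignored, and $2\zeta/\sigma-2y\in D^-v(E)$. As $y\to0$, this vector belongs to $O$ for small $\sigma$, a contradiction.
\end{proof}

The next two lemmas supply the lower bound required in Lemma \ref{lem:compact}.

\begin{lemma}\label{lem:super}
For an exact $(\{0\},O)$-pair there are $C,\alpha>0$ such that $v(x)\geq-C|x|^{1+\alpha/2}$ near the origin.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:repl} we may assume that $u$ is continuous in $Q_3$ and solves the equation in $\W_+$. It vanishes in $E$. For small $\sigma>0$ and $x\in Q_1$, let
\[
u^\sigma(x)=\max_{0\leq t\leq1}\big(u(x-te_n)-t^2/\sigma\big).
\]
All maximizers satisfy $t<1$, and $u^\sigma=0$ in $E$. Let $\varphi$ touch $u^\sigma$ from above at $x\in\W_+$, with maximizer $t$. A translate of $\varphi$ touches $u$ at $x-te_n$. If $t>0$, then $\partial_n\varphi(x)=-2t/\sigma\neq0$, so $x-te_n\notin E$. Hence $F(D^2u^\sigma)\leq0$ in $\W_+$.

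The function $w=u^\sigma-u\geq0$ vanishes in $E$, so by (T2) it satisfies $\cM^-(D^2w)\leq0$ in $Q_1$. Let $d=x_n-g(x')>0$. The interior gradient estimate and the boundedness of $u$ give $u(x-te_n)-u(x)\leq Ct/d$, and so $w\leq C\sigma/d^2$. The local maximum principle with $\gamma=1/4$ improves this to $w\leq C\sigma$ in $B_{1/2}$. (Small exponents are used in a similar way in \cite{DS}.) Arguing as for \eqref{eq:holder} with $w/\sigma$, we get $w(x)\leq C\sigma|x|^\alpha$, with $\alpha\in(0,1)$.

Taking $t=d\leq2|x|$ in the definition of $u^\sigma$ now yields
\[
v(x)\geq u(x)\geq-4|x|^2/\sigma-C\sigma|x|^\alpha .
\]
Choose $\sigma=|x|^{1-\alpha/2}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Given $\ell$, there are $N_0,\e_0>0$ such that every $(K,O,\e)$-pair with $K\subseteq\overline{B_\ell}$ and $\e\leq\e_0$ satisfies $v\geq-N_0r$ in $Q_r$ for arbitrarily small radii $r$.
\end{lemma}

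\begin{proof}
Let $N(r)=r^{-1}\sup_{Q_r}(-v)$, which is finite for small $r$. By rescaling and iteration, it suffices to find $N_0,\e_0$ with this property: if $N_0\leq N(1)<\infty$, then $N(r)\leq N(1)/2$ for some $r\leq1/2$.

Suppose not. Then there are pairs with $\e_k\to0$, $N_k(1)\to\infty$, and $N_k(r)>N_k(1)/2$ for all $r\leq1/2$. Dividing them by $N_k(1)$, we can apply Lemma \ref{lem:compact} with $K=\{0\}$ and $O=\emptyset$. The limit satisfies $\min_{\overline{Q_r}}v\leq-r/2$ for all $r\leq1/2$. This contradicts Lemma \ref{lem:super} in case (i). In case (ii) it contradicts $v\geq0$.
\end{proof}

Lemmas \ref{lem:compact} and \ref{lem:lower} together give the following statement.

\begin{corollary}\label{cor:blow}
Let $K\subseteq O$ with $K$ compact. Let $(u_k,v_k)$ be $(K_k,O,\e_k)$-pairs in arbitrary cylinders $Q_{\rho_k}$, with $\e_k\to0$ and $K_k\subseteq K+B_{o(1)}$. There are radii $r_k<\min(\rho_k,1/k)$ such that, along a subsequence, the half-relaxed limits of $u_k(r_kx)/r_k$ and $v_k(r_kx)/r_k$ form an exact $(K,O)$-pair in $Q_1$. Its data are the limits of $g_k(r_kx')/r_k$ and $r_kF_k(M/r_k)$. In particular, $F$ is quasi-convex if all the $F_k$ are.
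\end{corollary}

\subsection{Flat interfaces}\label{sec:flat}

\begin{proposition}\label{prop:flat}
If $K\subseteq O$, there is no exact $(K,O)$-pair with $g=0$.
\end{proposition}

\begin{proof}
Suppose that there is one, defined in $Q_2$. We may assume that $O$ is bounded, and we identify $\R^{n-1}$ with $\{x_n=0\}$.

\textbf{1.} Let $\tilde u=u+\sigma\beta$, with $\sigma>0$ so small that $D^+\tilde u(E)$ lies in a compact set $K'\subseteq O$. Let $(\bar x',\bar y',\bar s)$ maximize
\[
\tilde u(x',s)-v(y',s)-|x'-y'|^2/\mu
\]
over $(x',s),(y',s)\in\overline{Q_1}$. As $\mu\to0$, both points approach the set where $\tilde u-v$ is maximal, which lies in $\{\beta>0\}$. Fix $\mu$ so that both are in $\{\beta>0\}$.

A horizontal translate of $\tilde u$, minus $v$, has a local maximum at $(\bar y',\bar s)$. This rules out $\bar s<0$ by (T1), and $\bar s>0$ by (T2) and \eqref{eq:beta}. So $\bar s=0$. Let $u_1=\tilde u(\cdot+\bar x')-\tilde u(\bar x')$, $v_1=v(\cdot+\bar y')-v(\bar y')$, and $p'=2(\bar x'-\bar y')/\mu$. Near the origin,
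\begin{equation}\label{eq:double}
u_1(x',s)-v_1(y',s)\leq p'\cdot(x'-y')+|x'-y'|^2/\mu .
\end{equation}

\textbf{2.} With $h$ ranging over a small closed ball of $\R^{n-1}$ centered at $0$, let
\begin{align*}
u_2(x)&=\max_h\big(u_1(x+h)-p'\cdot h-3|h|^2/\mu\big),\\
v_2(x)&=\min_h\big(v_1(x+h)-p'\cdot h+3|h|^2/\mu\big).
\end{align*}
By \eqref{eq:double} these form an exact $(K',O)$-pair, and at $x=0$ the only optimizer in either formula is $h=0$. Hence, if $x_k\to0$ and $u_2(x_k)\to0$, the maximizers $h_k$ tend to zero. For $y\in\R^{n-1}$ and $r_k\to0$, the competitor $h_k-r_ky$ gives
\[
u_2(x_k+r_ky)\geq u_2(x_k)+r_k\,p'\cdot y-o(r_k).
\]
The reverse inequality holds for $v_2$, for the same reason. Applying Corollary \ref{cor:blow} to the constant sequence $(u_2,v_2)$, we therefore obtain an exact $(K',O)$-pair of the form
\[
p'\cdot x'+U(x_n),\qquad p'\cdot x'+V(x_n).
\]

\textbf{3.} Let $K_1=\{c:(p',c)\in K'\}$ and $O_1=\{c:(p',c)\in O\}$. At points $s\leq0$, the slopes in $D^+U$ lie in $K_1$, and those in $D^-V$ avoid $O_1$. For $s>0$ we have $U''\geq0\geq V''$ in the viscosity sense. So $U(s)/s$ is non-decreasing and $V(s)/s$ is non-increasing there, and for some $\tau\in\R$,
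\begin{equation}\label{eq:right}
U(s)\leq\tau s\leq V(s)\qquad\text{for small }s\geq0 .
\end{equation}

Let $a=\liminf_{s\uparrow0}U(s)/s$, which is finite by Lemma \ref{lem:lip}, and let $s_j\uparrow0$ realize it. Let $b=\limsup_{s\uparrow0}V(s)/s<\infty$. These are the critical slopes of \cite{IM}. The maximum of $U(s)-as-(s-s_j)^2/|s_j|$ over $[2s_j,0]$ is attained at $s_j+o(|s_j|)$, which shows that $a\in K_1$. In the same way, $b\notin O_1$ if $b$ is finite.

Let $I$ be the component of $O_1$ that contains $a$. Choose $c<a<c'$ in $I$ with $c\notin K_1$. For large $j$ the function $V(s)-c's$ is non-negative at $s_j$ and at $0$, and it has no finite local minimum in between. Hence it is non-negative on $[s_j,0]$, and $b\leq c'$. As $b\notin I$, it follows that $b<c<a$. Thus
\[
U(s)\leq cs\leq V(s)\qquad\text{for small }s\leq0 .
\]
Combine this with \eqref{eq:right}. If $\tau\leq c$, then $cs$ touches $U$ from above at $0$, although $c\notin K_1$. If $\tau\geq c$, then $cs$ touches $V$ from below at $0$, although $c\in O_1$.
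\end{proof}

\subsection{Lipschitz interfaces}

We call an exact $(K,O)$-pair \emph{convex} if $K$ is convex and $F$ is quasi-convex. The main construction is a smooth function whose gradient on $\G$ almost obeys one of the linear constraints defining $K$.

\begin{lemma}\label{lem:half}
Consider a convex pair in $Q_3$ with $u$ continuous. Let $|a|=1$, $b=\min_{p\in K}a\cdot p$, and $\delta>0$. There is $\psi\in C^2(\overline{Q_1})$ such that $P=\{\psi>u\}$ contains the origin, $\overline P\subseteq Q_1$, and
\[
F(D^2\psi)\leq0\text{ in }P\cap\W_+,\qquad a\cdot D\psi\geq b-3\delta\text{ on }P\cap\G .
\]
\end{lemma}

\begin{proof}
Fix $\sigma>0$ with $\sigma|D\beta|\leq\delta$, and let $\tau=\sigma\beta(0)/4$. In each of two cases we construct a smooth $w$ with $|w-u|\leq\tau$ in $\overline{Q_1}$, and set
\[
\psi_0=w+\sigma\beta-2\tau .
\]
Then $\psi_0(0)>0$, and $\psi_0\leq u-\tau$ outside $B_{3/4}$.

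\smallskip
\textbf{Case 1:} \emph{there are no $z\in\W_+\cap Q_1$ and $T>0$ with $z+Ta\in\W_-\cap Q_1$.} Since $\W_-$ is the interior of $E$, a segment in $Q_1$ that starts in $\W_-$ with direction $-a$ then stays in $\W_-$. By (T1) and continuity,
\begin{equation}\label{eq:mono}
u(x-ta)+bt\leq u(x)\qquad\text{for }x\in E\cap\overline{B_{3/4}},\quad 0\leq t\leq1/8 .
\end{equation}
In $Q_2$ define
\[
u^\mu(x)=\max_{0\leq t\leq1/8}\big(u(x-ta)+(b-\delta)t-t^2/\mu\big).
\]
Fix $\mu$ so small that $|u^\mu-u|\leq\tau/2$ and all maximizers are less than $1/8$. If $\varphi$ touches $u^\mu$ from above at $x$, with maximizer $t$, then a translate of $\varphi$ touches $u$ at $x-ta$, and
\[
a\cdot D\varphi(x)\geq b-\delta-2t/\mu,\qquad\text{with equality if }t>0 .
\]
For $t>0$ this gives $D\varphi(x)\notin K$, so $x-ta\in\W_+$. Therefore $F(D^2u^\mu)\leq0$ in $\W_+$. By \eqref{eq:mono} the only maximizer on $E\cap\overline{B_{3/4}}$ is $t=0$. In a neighborhood of this set all maximizers thus satisfy $2t/\mu\leq\delta$, and $a\cdot Du^\mu\geq b-2\delta$ there.

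Let $w$ be the mollification of $u^\mu(\cdot+\rho e_n)$ at radius $\rho/2$, with $\rho$ small. The convex set $\{F\leq0\}$ is an intersection of half-spaces $\{-\tr(AM)\leq c\}$ with $A>0$, so mollification preserves sub-solutions. Hence $F(D^2w)\leq0$ in $\W_+$, and $a\cdot Dw\geq b-2\delta$ on $\G\cap\overline{B_{3/4}}$. We take $\psi=\psi_0$.

\smallskip
\textbf{Case 2:} \emph{such $z$ and $T$ exist.} We first secure the gradient constraint. Then we use the segment from $z$ to $z+Ta$ to carry the error in the elliptic equation into $\W_-$.

Let $w_0$ be the mollification of $u(\cdot-\rho e_n)$ at radius $\rho/2$, with $\rho$ so small that $|w_0-u|\leq\tau/2$. Since $K$ is convex, $Dw_0\in K$ on $E$. Let $g_\mu$ be the mollification of $g$ at radius $\mu$, so that $|g_\mu-g|\leq\mu/2$ and $|D^2g_\mu|\leq C/\mu$. Take $\Theta\in C_c^\infty(\R)$ equal to $e^{mt}$ on $[-1,2]$, and set
\[
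w=w_0+\mu^{3/2}\,\Theta\big((x_n-g_\mu(x'))/\mu\big).
\]
For $m$ large, independent of $\mu$, the Hessian of the last term has $\cM^+\leq-c\mu^{-1/2}$ in the layer $\{0<x_n-g(x')<\mu\}$. The $C^1$ norm of that term is $O(\mu^{1/2})$. Fixing $\mu$ small, we get $|w-u|\leq\tau$, $a\cdot D\psi_0\geq b-3\delta$ on $\G$, and $F(D^2\psi_0)\leq0$ in the layer. Elsewhere $F(D^2\psi_0)\leq A$ for some constant $A$.

Call a non-negative $\xi\in C_c^2(Q_1)$ \emph{admissible} if, for some $c>0$ and $\theta\in(0,1)$,
\[
a\cdot D\xi\geq0\text{ on }\G,\qquad \cM^+(D^2\xi)\leq-c\,\xi^\theta\text{ in }\W_+ .
\]
Finite sums of admissible functions are admissible. We claim that at each point of $\W_+\cap Q_1$ some admissible function is positive.

Write $x=z+ta+y$ with $y\perp a$. Consider $\chi(t)(r^2t-|y|^2)_+^m$, where the smooth cutoff $\chi$ equals $1$ for $t\leq T$ and $0$ for $t\geq T+r$. For small $r$ its support lies in $Q_1$, and the part with $t\geq T$ lies in $\W_-$. By \eqref{eq:power} it is admissible for large $m$, and it is positive somewhere in $\W_+$.

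Next, let $\xi$ be admissible, $\xi(x_1)>0$, and $\overline{B_r(x_1)}\subseteq\W_+\cap Q_1$. Add to $\xi$ a small multiple of $(r^2-|x-x_1|^2)_+^m$. The sum is admissible: near $x_1$ the inequality for $\xi$ is strict, and away from $x_1$ we have \eqref{eq:power}. It is positive in $B_r(x_1)$. The claim follows because $\W_+\cap Q_1$ is connected.

By compactness, some admissible $\xi$ is positive on $\overline{B_{3/4}}\cap\{x_n-g(x')\geq\mu\}$. Let $\psi=\psi_0+N\xi$. For large $N$ we have $N\xi\geq\tau$ at every point of $P\cap\W_+$ outside the layer. In $\overline{B_{3/4}}$ this is by the choice of $\xi$, and outside it is because $\psi_0\leq u-\tau$. At those points
\[
F(D^2\psi)\leq A-cN^{1-\theta}\tau^\theta,
\]
which is negative for large $N$. Adding $N\xi$ preserves the other required properties.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $K\subseteq O$ and that there is a convex $(K,O)$-pair. Given $|a|=1$ and $\delta>0$, there is $C$ with the following property. For every small $s>0$ there is a convex $((1-s)K+sp,O)$-pair for some $p$ satisfying
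\[
|p|\leq C,\qquad a\cdot p\geq\min_{q\in K}a\cdot q-\delta .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:repl}, rescale, and take $\psi$ from Lemma \ref{lem:half} with $\delta/3$. Let $C=\sup|D\psi|$ and $u_s=(1-s)u+s\psi$. Then $u_s-v$ is positive at the origin and non-positive on $\partial P$. By quasi-convexity, $F(D^2u_s)\leq0$ in $P\cap\W_+$. By (T2), the maximum of $u_s-v$ over $\overline P$ is attained at some $x_s\in P\cap E$.

For small $s$ we have $(1-s)K+s\overline{B_C}\subseteq O$, so (T1) gives $x_s\in\G$. Let $p=D\psi(x_s)$. Centered at $x_s$, the functions $u_s-u_s(x_s)$ and $v-v(x_s)$ form an exact $((1-s)K+sp+\overline{B_{1/k}},O)$-pair in a small cylinder, for every $k$. Corollary \ref{cor:blow} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:convex}
If $K\subseteq O$, there is no convex $(K,O)$-pair.
\end{proposition}

\begin{proof}
Suppose that there is one. Fix $\kappa>0$ with $K+\overline{B_\kappa}\subseteq O$, and write $K_{t,q}=(1-t)K+q$. Let $\mathcal S$ be the set of $(t,q)\in[0,1]\times\R^n$ such that
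\[
\dist(q,tK)^2\leq\kappa^2t\qquad\text{and there is a convex $(K_{t,q},O)$-pair.}
\]
The first condition implies $K_{t,q}\subseteq K+\overline{B_\kappa}\subseteq O$, because $K$ is convex. The set $\mathcal S$ contains $(0,0)$, and it is compact by Corollary \ref{cor:blow}. Choose $(t,q)\in\mathcal S$ with $t$ maximal.

Suppose that $t<1$. Let $tp_0$, with $p_0\in K$, be the point of $tK$ nearest to $q$. Write $q-tp_0=-da$ with $|a|=1$ and $0\leq d\leq\kappa\sqrt t$. If $d>0$, then $p_0$ minimizes $a\cdot p$ over $K$. Apply Lemma \ref{lem:step} to $K_{t,q}$ with $\delta=\kappa(1-t)/4$. It gives a convex $(K_{t',q'},O)$-pair with
\[
t'=t+s(1-t),\qquad q'=q+s(p-q).
\]
The vector $y=p-q-(1-t)p_0$ is bounded independently of $s$, and $d\,a\cdot y\geq-d\delta$. Hence, for small $s$,
\[
|q'-t'p_0|^2=|-da+sy|^2\leq\kappa^2t+2s\kappa\delta+Cs^2\leq\kappa^2t' .
\]
So $(t',q')\in\mathcal S$, contrary to the choice of $t$.

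Therefore $t=1$, and there is an exact $(\{q\},O)$-pair with $q\in O$. Subtracting $q\cdot x$, we may assume $q=0$. Fix $\sigma>0$ such that $\sigma D\beta$ takes values in $O$. By Lemma \ref{lem:super}, for small $r$ the minimum of $v-\sigma r\beta(x/r)$ over $\overline{B_r}$ is attained at a point where $\beta(x/r)>0$. That point is not in $E$, by the choice of $\sigma$. It is not in $\W_+$, by \eqref{eq:beta}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Suppose that $u-v$ has a positive maximum, attained at $x_0\in\W$. By (Int), $x_0\in E$. By Theorem \ref{thm:strong} the inequalities for $H_-$ hold on all of $E$. In particular, $D^+u$ is bounded on $E$ near $x_0$.

If $x_0\in\G$, we use the coordinates \eqref{eq:graph} and let $F(M)=H_+(M,0,0,x_0)-H_+(0,0,0,x_0)$. By $(H_+)$, for bounded $z$ and as $x\to x_0$,
\begin{equation}\label{eq:freeze}
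|H_+(M,p,z,x)-F(M)|\leq C(1+|p|)+o(1)|M| .
\end{equation}
So Lemma \ref{lem:lip} applies to a rescaling of $u-u(x_0)$, and $u|_E$ is continuous near $x_0$. If $x_0\in\W_-$, this continuity follows from (T1).

Define
\[
K=\{H_-(\cdot,u(x_0),x_0)\leq-\eta/2\},\qquad O=\{H_-(\cdot,u(x_0),x_0)<-\eta/4\}.
\]
Then $K$ is compact, $O$ is open and bounded, $K\subseteq O$, and $D^+u(E)\subseteq K$ near $x_0$. Choose $\sigma>0$ such that $H_-(p,z,x)<0$ whenever $p\in O$, $z\leq u(x_0)+2\sigma$, and $x\in E$ is near $x_0$. Choose $q\notin O$ and let
\[
\hat v(x)=\min\big(v(x),\ v(x_0)+\sigma+q\cdot(x-x_0)\big).
\]
Near $x_0$ we have $D^-\hat v(E)\cap O=\emptyset$. As $u$ is upper semicontinuous, $u-\hat v$ still has a local maximum at $x_0$. By (T1), $x_0\in\G$, and we take $x_0=0$.

By \eqref{eq:freeze}, the functions $(u(rx)-u(0))/r$ and $(\hat v(rx)-\hat v(0))/r$ form a $(K,O,\e_r)$-pair in $Q_1$, with $\e_r\to0$ as $r\to0$. Corollary \ref{cor:blow} produces an exact $(K,O)$-pair. Under (a) its interface is flat, which contradicts Proposition \ref{prop:flat}. Under (b) it is convex, which contradicts Proposition \ref{prop:convex}. \qed

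\section{Counterexamples}\label{sec:ex}

In both examples the inequalities for $H_-$ hold on all of $E$.

\begin{theorem}\label{thm:ex1}
Let $n\geq4$, $\W=B_1$, and $H_+=-\Delta$. There are a Lipschitz graph $\G$, a Lipschitz function $H_-=H_-(p)$ with $H_-(p)\geq|p|-C$, and $\eta>0$, with the following property. Some Lipschitz sub-solution for $(H_-+\eta,H_++\eta)$ lies below a Lipschitz super-solution for $(H_-,H_+)$ on $\partial\W$, and strictly above it at the origin.
\end{theorem}

\begin{theorem}\label{thm:ex2}
Let $\W=B_{1/2}\subseteq\R^2$. There are disjoint non-empty open sets $\W_\pm\subseteq\W$, with $\W\setminus(\W_+\cup\W_-)=\partial\W_\pm\cap\W$, for which \eqref{eq:model} has infinitely many Lipschitz solutions vanishing on $\partial\W$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:ex1}}

We work first in $\R^4$, with points $X=(x,y)\in\R^2\times\R^2$ and gradients $(p,q)$. We construct a Lipschitz epigraph $\W_+$ and Lipschitz functions $u,v$, homogeneous of degree one, such that
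\begin{equation}\label{eq:goal}
u<v\text{ off the origin},\qquad \Delta u\geq0\geq\Delta v\text{ in }\W_+,\qquad \dist(D^+u(E),D^-v(E))>0 .
\end{equation}
We start from two functions with few common gradients, and hide those gradients inside a thin set $\W_+$. Neighborhoods below are conical and exclude the origin.

\smallskip
\textbf{1. The starting functions.} Take a smooth convex $\phi$ on $[0,\infty)$ with $\phi(t)=t$ on $[0,1]$ and $\phi'=3$ on $[3,\infty)$, such that $\phi'(t)=2$ only for $t=2$, and $\phi''(2)=0$. The function $\kappa(t)=t\phi'(t)-\phi(t)=\int_0^ts\phi''(s)\,ds$ satisfies $0\leq\kappa\leq6$, $\kappa(2)>1$, and $\kappa(3)\geq2$. Let
\[
v_0=|x|\,\phi(t),\qquad t=|y|/|x| .
\]
Thus $v_0=|y|$ for $|y|\leq|x|$, $v_0=3|y|-\kappa(3)|x|$ for $|y|\geq3|x|$, and $v_0\geq\max(|y|,3|y|-6|x|)$ everywhere. For $x,y\neq0$,
\[
Dv_0=\Big(-\kappa(t)\frac{x}{|x|},\ \phi'(t)\frac{y}{|y|}\Big),\qquad |x|\Delta v_0=(1+t^2)\phi''+\frac{\phi'}{t}-\kappa .
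\]
No test function touches $v_0$ from below where $x=0$ and $y\neq0$.

Let $q_0=(-\sqrt2,\sqrt2)$ and $Y=\{y=|x|q_0\}$. Outside any neighborhood of $Y$, the vector $D_yv_0$ stays away from $q_0$. In some neighborhood $\mathcal N$ of $Y\cup\{x=0\}$ we have $\Delta v_0\leq-c/|X|$ in the viscosity sense. Next, let
\[
u_1=\tfrac12|y|-\tfrac1{10}|X|,\qquad u_2=q_0\cdot y-7|x|,\qquad u_0=\max(u_1,u_2).
\]
Then $\Delta u_1\geq1/(5|X|)$, and $u_0<v_0$ off the origin.

\smallskip
\textbf{2. The region.} Put $d=y_2-\sqrt2|x|$ and $\omega=y_1+\frac9{10}|X|$. For small $\delta>0$, let $\W_+=\W_1\cup\W_2$, where
\[
\W_1=\{|x|<\delta\omega,\ u_1>u_2\},\qquad \W_2=\{|d|+(y_1+y_2)_-<\delta\omega\}.
\]
The functions $\delta\omega-|x|$, $u_1-u_2$, and $\delta\omega-|d|-(y_1+y_2)_-$ are Lipschitz, and their $y_1$-derivatives have a positive lower bound. So $\W_+$ is a Lipschitz epigraph in the direction $y_1$.

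The set $\W_2$ is a neighborhood of $S=\{d=0,\ y_1+y_2\geq0\}\supseteq Y$, and it shrinks to $S$ as $\delta\to0$. The cone $S$ meets $\{y=0\}$ only at the origin. It meets $\{x=0\}$ along the positive $y_1$-axis, where $u_1>u_2$. Also, if $x=0$, $y\neq0$, and $\omega\leq0$, then $u_2>0.6|y|>u_1$. We can therefore fix $c_0>0$, independent of $\delta$, such that $Z=\{0<|X|,\ |x|\leq c_0|X|\}$ satisfies
\[
u_1>u_2\text{ on }Z\cap S,\qquad \omega\geq c_0|X|\text{ on }Z\cap\{u_1\geq u_2\}.
\]

\smallskip
\textbf{3. The correction.} Let $\chi_1,\chi_2$ be smooth cutoffs with values in $[0,1]$, homogeneous of degree zero. We require $\chi_1=1$ outside $Z$, and $\chi_1=0$ for $|x|\leq c_0|X|/2$. We require $\chi_2=1$ outside $\mathcal N$, and $\chi_2=0$ in a smaller neighborhood of $Y\cup\{x=0\}$. Take $0\leq\Theta\in C_c^\infty(\R)$ with $\Theta(t)=t^2$ on $[-2,2]$, and set
\[
\zeta=A\delta^2|X|\,\Theta\Big(\frac{d}{\delta|X|}\Big),\qquad u=u_0+\chi_1\zeta,\qquad v=v_0-\chi_2\zeta .
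\]
The corrections $\chi_i\zeta$ are smooth off the origin, vanish near $\{y=0\}$, and have gradients $O(A\delta)$. In $\W_2$ we have $\zeta=Ad^2/|X|$, so that
\[
|X|\,\Delta(\chi_i\zeta)=A\big(6\chi_i+O(\delta)\big).
\]

For small $\delta$, the following hold in $\W_2$ with constants independent of $\delta$. Where $\chi_1<1$ we have $|X|\Delta u_0\geq1/5$, and elsewhere $|X|\Delta u_0\geq-C$. Where $\chi_2<1$ we have $|X|\Delta v_0\leq-c$, and elsewhere $|X|\Delta v_0\leq C$. Taking $A=C$ and then $\delta$ small, we obtain $\Delta u\geq0\geq\Delta v$ in $\W_2$. The same holds in $\W_1\subseteq\mathcal N$, where $u=u_1$ and $v=v_0$. We still have $u<v$ off the origin.

\smallskip
\textbf{4. The gradients.} Below, $c_\delta$ is a positive constant depending on $\delta$. Let $(p,q)$ be the gradient of a test function touching $u$ from above at $X\in E$. There are three possibilities.
\begin{itemize}
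\item[(U1)] $u_2\geq u_1$ at $X$ and $x=0$, which includes the origin. The test function also touches $u_2$, so $q=q_0$.
\item[(U2)] $u_2\geq u_1$ at $X$ and $x\neq0$. Then $|p|\geq7-C\delta$.
\item[(U3)] $u_1>u_2$ at $X$. Then $|q|\leq\frac12+C\delta$ and $|p|\geq c_\delta$.
\end{itemize}
To check the last bound, note that $X\notin\W_1$ gives $|x|\geq\delta\omega$. If $|x|\leq c_0|X|/2$, then $|p|=|x|/(10|X|)\geq c_0\delta/10$. Otherwise $|p|\geq c_0/20-C\delta$.

For a test function touching $v$ from below at $X\in E$ there are two possibilities.
\begin{itemize}
\item[(V1)] $y=0$, which includes the origin. Since $v=|y|$ near $\{y=0\}$, we get $p=0$ and $|q|\leq1$.
\item[(V2)] $x,y\neq0$. Then $|p|\leq6+C\delta$, $|q|\geq1-C\delta$, and $|q-q_0|\geq c_\delta$.
\end{itemize}
The last bound holds on the support of $\chi_2$ because that set avoids a fixed neighborhood of $Y$. Elsewhere it holds because $v=v_0$ and $X\notin\W_2$.

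For small $\delta$, the component $q$ separates (U1) from (V1) and (V2), and separates (U3) from (V2). The component $p$ separates the three remaining combinations. This proves \eqref{eq:goal}.

\smallskip
\textbf{5. Conclusion.} Extend $u$, $v$, and $\W_\pm$ to points $(X,z)\in\R^4\times\R^{n-4}$, independently of $z$. Let $\gamma>0$ be the distance in \eqref{eq:goal}, and define
\[
H_-=\dist(\,\cdot\,,D^+u(E))-\gamma .
\]
Then $v$ is a super-solution. For small $\sigma>0$, the function
\[
u+\sigma|X|^2+\sigma^2(1-|X|^2-|z|^2)
\]
is a sub-solution in $B_1$ with gap $\eta=\sigma$. It lies below $v$ on $\partial B_1$, since $v-u\geq c|X|$. At the origin it exceeds $v$ by $\sigma^2$. \qed

\subsection{Proof of Theorem \ref{thm:ex2}}

Let $S=\partial B_{1/4}$. Choose disjoint closed discs $D_k\subseteq B_{1/4}$, with centers $x_k$, that accumulate exactly on $S$. Let $G_k$ be the Green function of $\W$ with pole $x_k$, and choose $c_k$ with $\{G_k\geq c_k\}\subseteq D_k$. Let $w_0=\frac12(\frac14-|x|^2)$. Take $m_k>0$ so small that
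\[
\tilde w=w_0+\sum_k m_k\min(G_k,c_k)
\]
is $\frac34$-Lipschitz. The function $w=w_0+\sum_k m_kG_k\geq\tilde w$ is superharmonic and equals $\tilde w$ outside the discs. It solves $-\frac12\Delta w=1$ away from $S$ and the poles. Define
\[
u(x)=\min_{y\in\overline\W}\big(w(y)+|x-y|\big).
\]
Then $u$ is $1$-Lipschitz and $\tilde w\leq u\leq w$. The open set $V=\{u<w\}$ contains every $x_k$ and lies in $\bigcup D_k$. Let $E=\overline V\supseteq S$, let $\W_+=\W\setminus E$, and let $\W_-$ be the interior of $E$. We claim that
\[
u_\theta=u+\theta h,\qquad h=\min\Big(\log2,\ \log\frac1{2|x|}\Big),
\]
solves \eqref{eq:model} for every $\theta\in(0,1/16]$. All these functions vanish on $\partial\W$.

In $\W_+$ we have $u_\theta=w+\theta h$, which solves the Poisson equation. The function $u_\theta$ is $1$-Lipschitz, because $h$ is constant in $B_{1/4}$ and $|Du_\theta|\leq\frac34+4\theta$ outside. So it is a sub-solution.

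Let $\varphi$ touch $u_\theta$ from below at $x\in E$. If $x\in S$, then $\varphi$ also touches $w+\theta h$. The mean of $w+\theta h$ over $\partial B_r(x)$ falls below its value at $x$ by at least $cr$, which is incompatible with $\varphi\in C^2$. So $x\in B_{1/4}$, where $h$ is constant.

If the minimum defining $u(x)$ is attained at some $y\neq x$, then $u$ decreases with slope one from $x$ toward $y$, and $|D\varphi(x)|\geq1$. Otherwise $u(x)=w(x)$, the function $w$ is smooth near $x$, and $D\varphi(x)=Dw(x)$. Take $z_j\in V$ with $z_j\to x$. The corresponding minimizers $y_j\neq z_j$ converge to $x$ and satisfy $|Dw(y_j)|=1$. Hence $|D\varphi(x)|=1$. In both cases the super-solution inequality holds. \qed

\end{document}
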